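\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Exactness and Compression on Average]
      {Exactness and Compression on Average \\ for Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a finitely generated group $\ga$ an averaged compression
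function $v_\ga$, and prove that $\ga$ is exact when
$\sum 1/v_\ga(n)<\infty$. This criterion contains the theorem of Guentner
and Kaminker, applies to some groups of Hilbert space compression zero, and
is sharp on the whole scale of iterated logarithms.
\end{abstract}
\maketitle

\section{Introduction}

A finitely generated group $\ga$ is {\it exact\/} if $C^*_r(\ga)$ is an
exact $C^*$-algebra. Such a group embeds uniformly in a Hilbert space $\h$
\cite{GK02,Oz}. The quality of a Lipschitz map $f\colon\ga\to\h$ is
recorded by its {\it compression}
\[
  \rho_f(r)=\inf\{\,\|f(x)-f(y)\| : d(x,y)\ge r\,\},
\]
and the {\it Hilbert space compression\/} $R(\ga)$ is the supremum of the
$\alpha\ge0$ such that some Lipschitz $f$ has $\rho_f(r)\ge r^\alpha$ for
large $r$. E.~Guentner and J.~Kaminker showed that a good enough embedding
forces exactness.

\begin{theorem}[\cite{GK}]
A finitely generated group with $R(\ga)>1/2$ is exact.
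\end{theorem}

Their proof needs only one map with $\rho_f(r)/\sqrt r\to\infty$; see
\cite{CTV} for the equivariant analogue, and \cite{Te} for quantitative
forms of exactness. Since then, exact groups with $R(\ga)=0$ have been
found \cite{ADS}, and so have uniformly embeddable groups that are not exact
\cite{Os}.

We show that no embedding has to be given in advance. It suffices that each
diffuse probability measure can be spread out, on average, by a map chosen
for that measure. Let $v_\ga(n)$ be the infimum, over finitely supported
probability measures with all atoms at most $2^{-n}$, of the largest
variance of a $1$-Lipschitz map $\ga\to\h$.

\begin{thmA}
Let $\ga$ be an infinite finitely generated group. If
\[
  \sum_{n\ge1}\frac1{v_\ga(n)}<\infty,
\]
then $\ga$ is exact. If $v_\ga(n)\ge cn^{2\alpha}$ for some $c>0$ and
$1/2<\alpha\le1$, then in addition $R(\ga)\ge(2\alpha-1)/(2\alpha+1)$.
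\end{thmA}

The series converges when $R(\ga)>1/2$, and also for some groups with
$R(\ga)=0$ (Example~\ref{ex:zero}). Its convergence passes to finitely
generated subgroups, however distorted. It can also be checked on one ball
at a time: if the ball of radius $r$ embeds in $\h$ with bi-Lipschitz
distortion $O(r^{1/2-\eps})$, then $\ga$ is exact.

The condition $\rho_f(r)/\sqrt r\to\infty$ suggests that
$v_\ga(n)/n\to\infty$ might be enough. It is not, even for uniform
embeddability. Logarithms are to base $2$, and $\log^*N$ is the number of
logarithms needed to bring $N$ below $2$.

\begin{thmB}
Let $\omega\colon[1,\infty)\to[1,\infty)$ be non-decreasing, with
$\omega(n)=O(\log^2n)$ and
\begin{equation}\label{eq:div}
  \limsup_{N\to\infty}\ \frac1{\log^*N}\sum_{n\le N}\frac1{n\,\omega(n)}>0.
\end{equation}
There is a finitely generated group $\ga$, not uniformly embeddable in
Hilbert space and hence not exact, such that $v_\ga(n)\ge c\,n\,\omega(n)$
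for some $c>0$.
\end{thmB}

Thus, writing $\log_{(j)}$ for the $j$-fold logarithm, a bound
\[
  v_\ga(n)\ge c\,n\,\log n\cdots\log_{(j-1)}n\,(\log_{(j)}n)^p
  \qquad\text{for large $n$}
\]
implies exactness if and only if $p>1$. This falls short of a complete
dichotomy: we do not settle the case of divergent series whose partial sums
are $o(\log^*N)$. Note also that Theorem~A complements the borderline
condition $\rho_f(r)/\sqrt r\to\infty$ and does not contain it.

The function $v_\ga$ is related to the spread constant \cite{ABS}, to
average distortion \cite{Ra} and to Poincar\'e profiles \cite{HMT}. The
proof of Theorem~A is modelled on the repeated halving of Lipton and Tarjan
\cite{LT}. Halving by cuts, combined with Cheeger's inequality and Elek's
characterization of exactness (\cite{El}; see also \cite{GVZ}), would
require $\sum v_\ga(n)^{-1/2}<\infty$, which fails for every group of
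exponential growth. We remove the square root by halving the supports of
ground states. The construction for Theorem~B uses abelian covers as in
\cite{AGS}, sparse random graphs in the spirit of \cite{MS}, and Osajda's
method of placing covers of graphs in groups \cite{Os}. The small
cancellation background is in an appendix.

\section{The definition of $v_\ga$}

We identify a graph with its set of vertices, and call a map on it
{\it $C$-Lipschitz\/} if it sends adjacent vertices to points at most $C$
apart. Let $X$ be a connected graph with degrees at most $D$, where
$D\ge2$. A ball of radius $r$ in $X$ has at most $D^{r+1}$ points. A
{\it measure\/} will always be a finitely supported probability measure. It
is {\it $n$-diffuse\/} if all its atoms are at most $2^{-n}$. For
$f\colon X\to\h$ put
\[
  \Var_\mu(f)=\frac12\sum_{x,y}\|f(x)-f(y)\|^2\mu(x)\mu(y)
             =\min_{b\in\h}\int\|f-b\|^2\,d\mu .
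\]

\begin{defn}
Let $\Var(\mu)$ be the supremum of $\Var_\mu(f)$ over all $1$-Lipschitz
maps $f\colon X\to\h$. For real $n$ let
\[
  v_X(n)=\inf\{\,\Var(\mu):\text{$\mu$ is $n$-diffuse}\,\},
\]
with $\inf\emptyset=\infty$. For a finitely generated group, $v_\ga$ is the
function of a Cayley graph.
\end{defn}

The function $v_X$ is non-decreasing, and the map $x\mapsto\delta_x/\sqrt2$
shows that $v_X(1)\ge1/4$. Write $\mu_A$ for $\mu$ conditioned on $A$. We
shall often use the inequalities
\begin{gather}
  \Var_\mu(f)\ge\mu(A)\Var_{\mu_A}(f), \label{eq:cond}\\
  \Var_\mu(f')\le2\Var_\mu(f)+2\textstyle\int\|f-f'\|^2\,d\mu,
      \label{eq:near}\\
  \Var(\mu)\ge\mu(A)\,\mu(B)\,d(A,B)^2. \label{eq:sets}
\end{gather}
The last one comes from the function $d(\cdot,A)$.

\begin{prop}\label{prop:comp}
Let $X$ be infinite and $f\colon X\to\h$ be $1$-Lipschitz. If
$r=(n-1)/\log D-1>0$, then $v_X(n)\ge\rho_f(r)^2/4$. In particular, if
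$0<\alpha<R(\ga)$ then $v_\ga(n)\ge cn^{2\alpha}$ for some $c>0$ and all
$n\ge1$.
\end{prop}
\begin{proof}
An $n$-diffuse measure gives mass at most $1/2$ to each ball of radius $r$.
So two independent points are at least $r$ apart with probability at least
$1/2$.
\end{proof}

\begin{prop}\label{prop:mono}
If there is a $C$-Lipschitz map $X\to Y$ whose fibers have at most $2^b$
points, then $v_X(n)\ge C^{-2}v_Y(n-b)$.
\end{prop}
\begin{proof}
Push measures forward and pull maps back.
\end{proof}

Hence convergence of $\sum1/v_\ga(n)$ is a quasi-isometry invariant, and is
inherited by finitely generated subgroups.

\begin{prop}\label{prop:balls}
Let $c_2(r)$ be the least bi-Lipschitz distortion of an embedding in $\h$
of the ball of radius $r$ in $\ga$. If $\sum c_2(r)^2/r^2<\infty$, then
$\sum1/v_\ga(n)<\infty$.
\end{prop}
\begin{proof}
Let $\mu$ be $n$-diffuse, with $n$ large. Let $r$ be the least integer such
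that some ball $B(o,r)$ has mass at least $1/2$. Then $r\ge cn$, where
$c>0$ depends only on $D$. If $\mu(B(o,2r))\le7/8$, then
$\Var(\mu)\ge r^2/16$ by \eqref{eq:sets}.

Otherwise, with probability at least $1/4$, two independent points lie in
$B(o,2r)$ and are at least $r$ apart. Take an optimal embedding of
$B(o,3r)$, normalized to be $1$-Lipschitz and to vanish at $o$. Multiply it
by $\min\{1,3-d(o,\cdot)/r\}$ and extend by zero. The result is
$4$-Lipschitz, so $\Var(\mu)\ge r^2/(128\,c_2(3r)^2)$. Since $c_2$ is
non-decreasing, in both cases
\[
  \frac1{\Var(\mu)}\le C\sum_{3r\le t\le6r}\frac{c_2(t)^2}{t^3}
                   \le C\sum_{t\ge cn}\frac{c_2(t)^2}{t^3}.
\]
The right side is summable over $n$.
\end{proof}

\section{Variance and exactness}

We prove Theorem~A by verifying the following known condition.

\begin{prop}[\cite{GK02,Oz}]\label{prop:kernel}
A finitely generated group $\ga$ is exact if and only if there are positive
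definite kernels $u_n\colon\ga\times\ga\to\R$, each vanishing outside some
strip $\{d(x,y)\le r_n\}$, which tend to $1$ uniformly on every strip.
\end{prop}

The kernels will come by duality from a statement about quadratic forms.
Let $X$ be the Cayley graph of $\ga$ and assume $\sum1/v_X(n)<\infty$.
Consider a finite set $\Omega\subset X$, weights $a_{xy}\ge0$ on the edges
in $\Omega$, a function $w\colon\Omega\to\R$, and numbers $m(x)>0$ with
$m(x)\ge\sum_ya_{xy}$. For $\xi\colon\Omega\to\R$ put
\[
  q(\xi)=\sum_{xy}a_{xy}(\xi(x)-\xi(y))^2-\sum_xw(x)\xi(x)^2,\qquad
  \|\xi\|^2=\sum_xm(x)\xi(x)^2,
\]
where $\sum_{xy}$ runs over unoriented edges.

\begin{lem}\label{lem:loc}
There are $C$ and $n_0$, depending only on $D$, with the following
property. Let $n\ge n_0$ be an integer, let $0<\kappa\le1$, and put
\begin{equation}\label{eq:eps}
  \eps=8\kappa^2+\sum_{k>n}\Big(\frac C{k^2}+\frac1{v_X(k/4-1)}\Big).
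\end{equation}
For all $\Omega,a,w,m$ as above there is $\xi\ne0$, supported in a ball of
radius $n/\kappa$, such that $q(\xi)/\|\xi\|^2\le q(1)/\|1\|^2+\eps$.
\end{lem}
\begin{proof}
Let $\Lambda(k)$ be the minimum of $q$ on the unit vectors whose support
has at most $2^k$ points. Let $\phi$ be a minimizer; passing to $|\phi|$ we
may assume $\phi\ge0$. Let $F$ be its support, and put
\[
  \mu=\phi^2m,\qquad
  \E(f)=\sum_{xy}a_{xy}\,\phi(x)\phi(y)\,\|f(x)-f(y)\|^2 .
\]
Since $2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$, a $1$-Lipschitz map has
$\E(f)\le1/2$. By minimality, the bilinear form of $q$ satisfies
$q(\phi,\eta)=\Lambda(k)\langle\phi,\eta\rangle$ for every $\eta$ supported
in $F$. For real $f$, expanding the squares gives
$q(\phi f)=q(\phi,\phi f^2)+\E(f)$. Therefore, if $\phi f\neq0$,
\begin{equation}\label{eq:ground}
  \frac{q(\phi f)}{\|\phi f\|^2}=\Lambda(k)+\frac{\E(f)}{\int f^2\,d\mu}.
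\end{equation}

We claim that, for large $k$,
\begin{equation}\label{eq:halve}
  \Lambda(k-1)\le\Lambda(k)+\frac C{k^2}+\frac1{v_X(k/4-1)}.
\end{equation}
Let $A=\{x:\mu(x)>2^{-k/4}\}$, a set of at most $2^{k/4}$ points. Suppose
first that $\mu(A)\ge1/2$. Take $s=\lfloor k/(4\log D)\rfloor$ and
$f=(s-d(\cdot,A))_+$. The support of $f$ has at most $|A|D^s\le2^{k/2}$
points, and $\int f^2d\mu\ge s^2/2$. So \eqref{eq:ground} gives
$\Lambda(k-1)\le\Lambda(k)+s^{-2}$.

Suppose next that $\mu(A)<1/2$. Conditioned on the complement of $A$, the
measure $\mu$ is $(k/4-1)$-diffuse, so $\Var(\mu)\ge v_X(k/4-1)/2$ by
\eqref{eq:cond}. Let $f\colon X\to\h$ be $1$-Lipschitz, with
$\Var_\mu(f)>0$ and coordinates $f_j$. Let $b_j$ be a median of $f_j$ for
the {\it counting\/} measure on $F$. Each function
$f_j^\pm=(f_j-b_j)_\pm$ is nonzero on at most half of $F$, and
\[
  \sum_{j,\pm}\E(f_j^\pm)\le\E(f)\le\frac12,\qquad
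  \sum_{j,\pm}\int(f_j^\pm)^2\,d\mu\ge\Var_\mu(f).
\]
Applying \eqref{eq:ground} to a suitable $f_j^\pm$ gives
$\Lambda(k-1)\le\Lambda(k)+1/(2\Var_\mu(f))$. Optimizing over $f$ completes
the proof of \eqref{eq:halve}.

When $2^k\ge|\Omega|$ we have $\Lambda(k)\le q(1)/\|1\|^2$. Summing
\eqref{eq:halve} therefore gives
$\Lambda(n)\le q(1)/\|1\|^2+\eps-8\kappa^2$.

It remains to pass from a small set to a small ball. Take $\phi$, $\mu$ and
$\E$ for $k=n$, and a point $o$ with $\mu(o)\ge2^{-n}$. Put
$h=e^{-\kappa d(o,\cdot)}$ and $f=(h-e^{-n})_+$. In $L^2(\mu)$ the norm of
$h$ is at least $2^{-n/2}\ge2e^{-n}$, so the norm of $f$ is at least half
that of $h$. On an edge, $|f(x)-f(y)|\le2\kappa\min\{h(x),h(y)\}$. Hence
\[
  \E(f)\le4\kappa^2\sum_{xy}a_{xy}\,(\phi h)(x)\,(\phi h)(y)
       \le2\kappa^2\int h^2d\mu\le8\kappa^2\int f^2d\mu .
\]
By \eqref{eq:ground}, $\xi=\phi f$ is as required.
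\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $n$, $\kappa$ and $\eps$ as in the lemma, and a finite set $\Omega$.
Let $\mathcal K$ be the convex cone generated by the kernels $\xi(x)\xi(y)$
on $\Omega$, with $\xi$ supported in a ball of radius $n/\kappa$. We claim
that some $u\in\mathcal K$ satisfies
\begin{equation}\label{eq:open}
  u(x,x)>1,\qquad u(x,x)+u(y,y)-2u(x,y)<4\eps
\end{equation}
for all vertices $x$ and edges $xy$ of $\Omega$.

If not, the vectors of left sides form a convex cone which misses the open
convex set defined by these inequalities. A separating functional provides
$w(x)\ge0$ and $a_{xy}\ge0$, not all zero, such that
$\sum w\ge4\eps\sum a$, and $q(\xi)\ge0$ for every $\xi$ supported in a
ball of radius $n/\kappa$. Taking $\xi=\delta_x$ shows that $a\ne0$.
Normalize so that $\sum a=1$, and let $m(x)=\sum_ya_{xy}+1/|\Omega|$. Then
$q(1)/\|1\|^2\le-4\eps/3$, which contradicts Lemma~\ref{lem:loc}.

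Write a solution of \eqref{eq:open} as a Gram matrix and normalize its
vectors. This does not increase their distances, because their norms exceed
$1$. Let $\Omega$ exhaust $X$ and take a pointwise subsequential limit of
the Gram matrices. We obtain a $2\sqrt\eps$-Lipschitz map $\Phi$ from $X$
to the unit sphere of $\h$, with $\Phi(x)\perp\Phi(y)$ whenever
$d(x,y)>2n/\kappa$. In particular
\[
  0\le1-\langle\Phi(x),\Phi(y)\rangle\le2\eps\,d(x,y)^2 .
\]
Since $\eps$ can be made arbitrarily small, $\ga$ is exact by
Proposition~\ref{prop:kernel}.

Now suppose $v_X(n)\ge cn^{2\alpha}$ with $1/2<\alpha\le1$, and take
$\kappa=n^{1/2-\alpha}$. Then $\eps=O(n^{1-2\alpha})$. The $1$-Lipschitz
map $f_n=\Phi/(2\sqrt\eps)$ separates points at distance greater than
$2n^{\alpha+1/2}$ by at least $c'n^{\alpha-1/2}$. The direct sum, over all
large $j$, of the maps $j^{-1}(f_{2^j}-f_{2^j}(1))$ is Lipschitz. For large
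$r$ its compression is at least $c''r^{(2\alpha-1)/(2\alpha+1)}/\log r$.
\end{proof}

Together with Proposition~\ref{prop:comp} this recovers the theorem of
\cite{GK}. Propositions~\ref{prop:comp}--\ref{prop:balls} give two further
consequences.

\begin{cor}
If $\sum c_2(r)^2/r^2<\infty$, then $\ga$ is exact. This holds, for
instance, when $c_2(r)=O(\sqrt r/(\log r)^p)$ with $p>1/2$. \qed
\end{cor}

\begin{cor}
If $R(\ga)=\alpha>1/2$, then every infinite finitely generated subgroup of
$\ga$, with its own word metric, has Hilbert space compression at least
$(2\alpha-1)/(2\alpha+1)$. \qed
\end{cor}

\section{Behavior of $v_\ga$ under small cancellation}

The next result reduces Theorem~B to a problem about finite graphs.

\begin{thm}\label{thm:transfer}
Let $G_j$ be finite connected graphs of uniformly bounded degree and of
finite girth $g_j\to\infty$, with $\log|G_j|=O(g_j)$. Let $\Theta_j$ be a
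finite connected regular cover of $G_j$. There are $c>0$ and a finitely
generated group $\ga$, containing infinitely many of the $\Theta_j$
isometrically, such that for large $n$
\[
  v_\ga(n)\ge c\,\min\big\{\,n^2,\ \inf_jv_{\Theta_j}(n/2)\,\big\}.
\]
\end{thm}

Put $\lambda=1/100$. The group is the one in the following proposition,
which is derived from known results in the appendix.

\begin{prop}\label{prop:sc}
After passing to a subsequence with $g_j\ge200$, there is a finitely
generated group whose Cayley graph $X$ contains a family of subgraphs,
called relators, as follows. Each relator $Z$ is a copy of some $\Theta_j$,
in which case we write $g(Z)=g_j$, and each $\Theta_j$ occurs.
\begin{enumerate}
\item Relators are convex and isometrically embedded.
\item The intersection of distinct relators $Z$, $Z'$ has diameter less
than $\lambda\min\{g(Z),g(Z')\}$.
\item A geodesic triangle which is a simple closed curve bounds a disc
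diagram in which the boundary of each face is a simple cycle in a relator,
and faces sharing an edge have different relators. A face of perimeter $p$
has at most $p/2$ edges on each side of the triangle, and at most
$7\lambda p$ interior edges.
\end{enumerate}
\end{prop}

In particular, every face in (iii) has edges on at least two sides. We
first construct retractions onto relators; for nearest point projections
compare \cite{ACGH}.

\begin{lem}\label{lem:retract}
For each relator $Z$ there is a $4$-Lipschitz map $\pi\colon X\to Z$ with
$d(x,\pi x)\le3\,d(x,Z)$ for all $x$.
\end{lem}
\begin{proof}
Put $b=\lambda g(Z)\ge2$. Suppose two geodesics from one point first meet
$Z$ at distinct points $z$ and $z'$. Starting them at their last common
vertex and adding a geodesic $[z,z']\subset Z$, we get a simple triangle.
Every face of its diagram has an edge outside $Z$, so its relator is not
$Z$. By (ii), a face of perimeter $p$ has fewer than $\min\{b,\lambda p\}$
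edges on $[z,z']$. Since $p/2+8\lambda p<p$, it has edges on both of the
other sides. By planarity at most one face has edges on all three sides.
Hence $d(z,z')<b$.

Let $Px$ be a point of $Z$ nearest to $x$. A geodesic from $x$ to $Py$ has
length at most $d(x,Z)+2d(x,y)$, so it first meets $Z$ within $2d(x,y)$ of
$Py$. This and the triangle inequality give
\begin{equation}\label{eq:proj}
  d(Px,Py)\le\min\{b,\,2d(x,Z)\}+2d(x,y).
\end{equation}
Regard $Z$ as a metric graph, and define on it
\[
  \psi_x(z)=\max_{y\in X}\big(d(z,Py)-3d(x,y)\big).
\]
Let $z_x$ be a minimizer. Since $\psi_x(z)\ge d(z,Px)$, \eqref{eq:proj}
gives
\[
  d(z_x,Px)\le\psi_x(Px)\le\min\{b,\,2d(x,Z)\}.
\]

For $z\in B(Px,3b)$, only those $y$ with $d(x,y)\le4b$ can attain the
maximum, and for them $Py\in B(Px,9b)$. The latter ball is a convex subtree
of $Z$. So along geodesics in $B(Px,3b)$ the function $\psi_x$ is convex
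with slopes $\pm1$, whence $\psi_x(z)=\psi_x(z_x)+d(z,z_x)$ on this ball.
If $x'$ is adjacent to $x$, then $z_{x'}$ lies in this ball, and
$|\psi_x-\psi_{x'}|\le3$. Therefore
\[
  2d(z_x,z_{x'})=\psi_x(z_{x'})-\psi_x(z_x)
                +\psi_{x'}(z_x)-\psi_{x'}(z_{x'})\le6 .
\]
Let $\pi x$ be a vertex nearest to $z_x$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\mu$ be a measure on $X$ with $V=\Var(\mu)>0$, and let
$s=\lceil1000\sqrt V\,\rceil$. The $23s$-neighborhood of some vertex or
relator has mass at least $1/28$.
\end{lem}
\begin{proof}
Choose $o$ at distance more than $100s$ from the support of $\mu$, and call
$d(o,\cdot)$ the {\it level}. Let $r$ be the mean level. By Chebyshev's
inequality, the set $W$ of points whose level is within $s$ of $r$ has mass
at least $1/2$. Put $t=\lfloor r\rfloor-20s$, so that levels in $W$ lie in
$[t+19s,t+22s]$. Fix a geodesic spanning tree rooted at $o$, and let
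$\gamma_x$ be its path from $o$ to $x$.

A relator $Z$ meets $\gamma_x$ in a segment, if at all. Call the segment
{\it long\/} if its length is at least $g(Z)/4$. By (ii), no long segment
is covered by the segments of one or two other relators. Hence a vertex
lies on at most two long segments, and a long segment meets at most two
others. For $x\in W$, let $S(x)$ consist of the vertex $\gamma_x(t)$ and of
those relators within $23s$ of $x$ whose segment is long and meets a long
segment containing $\gamma_x(t)$. Then $|S(x)|\le7$. We claim that
\begin{equation}\label{eq:meet}
  x,y\in W,\quad d(x,y)\le s\quad\Longrightarrow\quad
  S(x)\cap S(y)\ne\emptyset .
\end{equation}

We may assume $\gamma_x(t)\ne\gamma_y(t)$. There is then a simple triangle
with sides $\sigma\subset\gamma_x$ and $\sigma'\subset\gamma_y$, issuing
from the branch point, and a third side $\eta$ contained in a geodesic from
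$x$ to $y$. The levels on $\eta$ are at least $t+18s$. Call a face of the
diagram {\it low\/} if it has a vertex of level at most $t$. A low face
which meets $\eta$ has perimeter at least $36s$. So a low face of perimeter
$p$ has at most $p/36$ edges on $\eta$, and hence more than $p/4$ edges on
each of $\sigma$ and $\sigma'$. Its relator has long segments on both
$\gamma_x$ and $\gamma_y$.

By planarity, the faces with edges on both $\sigma$ and $\sigma'$ occur in
the same order $\Pi_1,\Pi_2,\dots$ along these two sides. Let $Z_i$ be the
relator of $\Pi_i$. Every other face has an edge on $\eta$, so none lies
between $\Pi_i$ and $\Pi_{i+1}$. Thus $\Pi_i$ and $\Pi_{i+1}$ share an arc,
from a vertex $p_i\in\sigma$ to a vertex $p_i'\in\sigma'$.

Let $\Pi_i$ and $\Pi_j$ be the low faces containing the edges of $\sigma$
and $\sigma'$, respectively, from level $t$ to level $t+1$. By symmetry
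assume $i\le j$. Suppose $j\ge i+2$. Then $p_i$ has level above $t$ and
$p'_{i+1}$ has level at most $t$. So $\Pi_{i+1}$ is low, and $p_i'$ has
level below $t-g(Z_{i+1})/4$. This contradicts (ii), as $p_i$ and $p_i'$
lie in $Z_i\cap Z_{i+1}$. Therefore $j\le i+1$, and $Z_i$ belongs to both
$S(x)$ and $S(y)$. This proves \eqref{eq:meet}.

Suppose now that every vertex and every relator belongs to $S(x)$ with
$\mu_W$-probability at most $1/14$. Then two independent points have
disjoint sets $S(\cdot)$ with probability at least $1/2$. Color all
vertices and relators red or blue, uniformly and independently. Let $A$ and
$B$ be the sets of $x\in W$ for which $S(x)$ is entirely red, respectively
entirely blue. For some coloring $\mu_W(A)\mu_W(B)\ge2^{-15}$. By
\eqref{eq:meet}, $d(A,B)>s$. So \eqref{eq:sets} gives $V\ge2^{-17}s^2>V$,
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
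Let $\mu$ be $n$-diffuse, with $n$ large, and let $V$ and $s$ be as in
Lemma~\ref{lem:conc}. If $28D^{69s+1}>2^{n/2}$, then $V\ge cn^2$. Otherwise
every ball of radius $23s$ has mass less than $1/28$. So the
$23s$-neighborhood $A$ of some relator $Z$ has mass at least $1/28$. The
map $\pi$ of Lemma~\ref{lem:retract} moves points of $A$ by at most $69s$,
so $\pi_*\mu_A$ is $(n/2)$-diffuse. By \eqref{eq:cond},
$v_Z(n/2)\le16\cdot28\,V$.
\end{proof}

\section{The divergent case}

Let $\omega$ be as in Theorem~B. In this section $M$ is a large integer,
and no constant depends on it.

\begin{prop}\label{prop:graphs}
For infinitely many $M$ there is a connected graph $G$, with degrees
between $3$ and $100$, girth greater than $g=M^{15}$ and $\log|G|=O(g)$,
which has a connected regular cover $\Theta$ with
$\log|\Theta|\le2^{M+2}$ such that:
\begin{enumerate}
\item $v_\Theta(n)\ge c\,n\,\omega(2n)$ for all $n\ge n_0$;
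\item $\rho_f(g)\le C$ for every $1$-Lipschitz map $f\colon\Theta\to\h$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem B]
Apply Theorem~\ref{thm:transfer} to these graphs. The bound on $v_\ga$
follows from (i). By (ii), every Lipschitz map $\ga\to\h$ has bounded
compression. A uniform embedding of $\ga$ would be Lipschitz, so there is
none.
\end{proof}

The graph $\Theta$ will map to a Hamming cube of dimension $2^k$ for each
$k$ in a long range, moving in it at speed $1/L_k$. That cube supplies the
variance for $n$ near $2^k$. The divergence of the series makes
$\sum L_k^{-2}$ large, which lets us arrange that every cycle of $\Theta$
travels far in some cube.

We first fix the parameters. Put
\[
  K=\lceil20\log M\rceil,\qquad \ell=M^{10},\qquad g=M^{15}.
\]
We may assume $\omega\to\infty$, replacing a bounded $\omega$ by
$1+\log n$. The sums $\sum_{k=K}^M1/\omega(2^{k+3})$ do not tend to $0$.
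Otherwise, iterating $M\mapsto K$ would give
$\sum_{k\le M}1/\omega(2^{k+3})=o(\log^*M)$, contrary to \eqref{eq:div}.
So for a small constant $\theta>0$ and infinitely many $M$, the integers
$L_k=\lceil(\theta\,\omega(2^{k+3}))^{1/2}\rceil$ satisfy
\begin{equation}\label{eq:L}
  L_K\le\dots\le L_M\le M,\qquad \sum_{k=K}^M\frac1{400L_k^2}\ge6 .
\end{equation}
We consider only such $M$, and $k$ ranges over $K,\dots,M$.

If the edges $e$ of a graph $G$ carry labels $\beta(e)$ in an
$\F_2$-vector space $Q$, the associated {\it cover\/} is the graph on
$G\times Q$ in which $(x,z)$ is joined to $(y,z+\beta(xy))$ for each edge
$xy$. Let $Q_k=\F_2^{2^k}$, with Hamming distance $|z-z'|$. We also view
$Q_k$ as $\{0,1\}^{2^k}\subset\R^{2^k}$, so that $\|z-z'\|^2=|z-z'|$.

By \cite{ES} there is a $3$-regular graph $\Xi$ of girth at least $M^{12}$
with $\log|\Xi|=O(M^{12})$. Let $\Xi_k$ be obtained by dividing each edge
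of $\Xi$ into $L_k$ parts. Given a labelling $\beta_k$ of $\Xi$ by basis
vectors of $Q_k$, label one part of each edge $e$ by $\beta_k(e)$ and the
other parts by $0$. Let $Y_k$ be the resulting cover of $\Xi_k$, and
$z_k\colon Y_k\to Q_k$ its second coordinate. Thus $Y_k$ is a subdivision
of the cover $\widetilde\Xi$ of $\Xi$. The {\it walk\/} on $\Xi_k$ or $Y_k$
crosses each incident edge with probability $1/3$, and otherwise stays
still. Its transition matrix is symmetric.

\begin{lem}\label{lem:factor}
The labelling $\beta_k$ can be chosen so that the following hold.
\begin{enumerate}
\item From any starting point, the walk on $Y_k$ keeps $z_k$ within Hamming
distance $M^{12}$ of its initial value for $g$ steps with probability at
most $\exp\big(O(M^{13})-g/(400L_k^2)\big)$.
\item For each $\zeta\in Q_k$ there is a $3\ell^{-1/2}$-Lipschitz map
$F\colon Y_k\to\R^{2^k}$ with $\|F-z_k\|\le2\sqrt\ell$ on the set
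$\{|z_k-\zeta|\le2^{k-30}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $t=2^{k-20}$ and $L=L_k$. Choose the labels uniformly and
independently. If the sum of the labels of $t$ distinct edges has weight at
most $t/2$, then at least $t/4$ of them repeat an earlier label. This has
probability at most $2^t(t/2^k)^{t/4}=2^{-4t}$. There are at most
$|\Xi|3^t\le6^t$ walks of length $t$ in $\Xi$. So we can fix $\beta_k$ such
that along every walk with $t$ distinct edges the sum has weight greater
than $t/2$.

Let $U$ be the subgraph of $\widetilde\Xi$ induced on
$\{|z_k-\zeta|\le t/4\}$. We claim that every nonempty subgraph
$U'\subset U$ of minimum degree at least $2$ contains a path of length
$\ell$ whose inner vertices have degree $2$ in $U'$. Suppose not, and run a
non-backtracking random walk of length $t$ in $U'$. Among any $\ell$
consecutive steps there is a choice between two edges. So, given the past,
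any particular continuation of length $h=3M\ell$ has probability at most
$2^{-3M}$. Balls of radius $h$ in $\Xi$ are trees. Hence two steps at most
$h$ apart project to different edges of $\Xi$, and two steps further apart
project to the same edge with probability at most $2^{-3M}$. As
$t^22^{-3M}<1$, some walk projects to $t$ distinct edges. Its ends are at
Hamming distance greater than $t/2$, which is impossible in $U$.

It follows that the edges of $U$ can be colored with $\ell$ colors so that
every cycle contains all of them (compare \cite{NOZ}). Indeed, remove a
pendant edge or a path as in the claim, and color the rest by induction.
Give a pendant edge any color, and give the edges of the path distinct
colors. Deleting the edges of color $i$ leaves a spanning forest $U_i$.

(i) The adjacency matrix of a forest with degrees at most $3$ has norm at
most $2\sqrt2$. Summing over the $U_i$, that of $U$ has norm at most
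$2\sqrt2\,\ell/(\ell-1)\le2.9$. Let $\xi$ be a function on $Y_k$ supported
in $T=\{|z_k-\zeta|\le M^{12}\}$, and let $\E$ be the sum of its squared
differences along the edges of $Y_k$. Its restriction to $\widetilde\Xi$ is
supported in $U$, so
\[
  \frac1{10}\sum_{x\in\widetilde\Xi}\xi(x)^2
   \le\sum_{xy\subset\widetilde\Xi}(\xi(x)-\xi(y))^2\le L\E .
\]
Comparing each vertex of $Y_k$ with an end of its edge of $\widetilde\Xi$,
we get
\[
  \sum_{y\in Y_k}\xi(y)^2\le12L\sum_{x\in\widetilde\Xi}\xi(x)^2+4L^2\E
  \le124L^2\E .
\]
The Dirichlet form of the walk is $\E/3$. The restriction of the transition
matrix to $T$ is symmetric with non-negative entries, so its norm is its
top eigenvalue, which is at most $1-1/(372L^2)$. The walk therefore stays
in $T$ for $g$ steps with probability at most $|T|^{1/2}e^{-g/(400L^2)}$.
Finally, $\log|T|=O(M^{13})$.

(ii) Root the trees of $U_i$, and let $P_i$ send each vertex to its parent,
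fixing the roots. On $U$ define
\[
  F(x)=\ell^{-2}\sum_{i=1}^{\ell}\ \sum_{j=0}^{\ell-1}z_k(P_i^jx).
\]
Then $\|F-z_k\|\le\sqrt\ell$. Across an edge of $U_i$ the $i$th inner sum
telescopes, and changes by at most $\sqrt\ell$. Across an edge of color $i$
it changes by at most $\ell\sqrt{2\ell}$. So $F$ is
$3\ell^{-1/2}$-Lipschitz.

Put $r=\sqrt t/8$, which is much larger than $\sqrt\ell$. Compose $F$ with
the radial map about $\zeta$ that takes the radius $s$ to
$\min\{s,(2r-s)_+\}$; this map is $1$-Lipschitz. The composite equals $F$
where $|z_k-\zeta|\le2^{k-30}$, since there $\|z_k-\zeta\|\le r/4$. It
equals $\zeta$ at vertices with a neighbor outside $U$, since there
$\|z_k-\zeta\|=4r$. Extend it by $\zeta$ to $\widetilde\Xi$, and then
linearly to $Y_k$. Each vertex of $Y_k$ has the same coordinate $z_k$ as
one end of its edge of $\widetilde\Xi$, so (ii) follows.
\end{proof}

\begin{lem}\label{lem:base}
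There is a connected graph $G$, with degrees between $3$ and $100$, girth
greater than $g$ and $\log|G|=O(g)$, and there are $1$-Lipschitz maps
$G\to\Xi_k$, with the following property. For every path of length $g$ in
$G$ there is a $k$ such that, along a lift to $Y_k$ of its image, $z_k$
moves more than $M^{12}$ from its initial value.
\end{lem}
\begin{proof}
Let $B=\prod_k\Xi_k$, so that $\log|B|=O(M^{13})$. Let $p$ be the
transition matrix of independent simultaneous walks on the factors. Put
$N=100^g$ and $m=N|B|$. Form a random graph on $B\times\{1,\dots,N\}$ by
joining distinct vertices $(b,i)$ and $(b',i')$ independently with
probability $10\,p(b,b')/N$. The projections to the $\Xi_k$ are
$1$-Lipschitz.

The expected number of edges lies between $5m(1-1/N)$ and $5m$. Given that
an edge is present, each of its ends has degree above $100$ with
probability at most $1/10$, by Markov's inequality. So on average at most
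$m$ edges have such an end. The expected number of cycles of length at most
$g$ is at most $m\sum_{j\le g}10^j/N=o(m)$. By Lemma~\ref{lem:factor}(i)
and \eqref{eq:L}, the expected number of simple paths of length $g$ without
the stated property is at most
\[
  m\,10^g\exp\big(O(M^{14})-6g\big)=o(m).
\]

Delete the edges at vertices of degree above $100$, and one edge from each
of these cycles and paths. For some outcome at least $3m$ edges remain.
Repeatedly deleting vertices of degree at most $2$ leaves a nonempty graph.
Let $G$ be one of its components.
\end{proof}

Pull the labels of $\Xi_k$ back to $G$, giving the label $0$ to collapsed
edges. Add a further label in $Q_0=\F_2$, to be chosen below. This defines
a labelling $\beta$ of $G$ with values in $Q=Q_0\times\prod_kQ_k$. Let
$\Theta$ be a component of the cover. It is a regular cover of $G$ with
$\log|\Theta|\le2^{M+2}$. It has $1$-Lipschitz maps to the $Y_k$, by means
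of which we regard each $z_k$ as a function on $\Theta$. Any $g$
consecutive edges of a cycle in $\Theta$ project to a simple path in $G$.
So by Lemma~\ref{lem:base}, for any points $\zeta_k\in Q_k$,
\begin{equation}\label{eq:forest}
  \{\,|z_k-\zeta_k|\le M^{12}/2\text{ for all }k\,\}
  \quad\text{induces a forest in $\Theta$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}\,\textup{(i)}]
Let $\mu$ be an $n$-diffuse measure on $\Theta$, so that $n\le2^{M+2}$, and
let $V=\Var(\mu)$. We may assume $V\le n\,\omega(2n)$. Then $V=O(nM^2)$.

The linear extension of $z_k$ from $\widetilde\Xi$ to $Y_k$ is
$(1/L_k)$-Lipschitz and lies within $1$ of $z_k$. By \eqref{eq:near},
$\Var_\mu(z_k)\le2V/L_k^2+2$. Hence there is $\zeta_k\in Q_k$ with
$\int|z_k-\zeta_k|\,d\mu\le4V/L_k^2+4$, and
\[
  \mu\{\,|z_k-\zeta_k|>2^{k-30}\,\}
     \le2^{32}\Big(\frac V{2^kL_k^2}+2^{-k}\Big).
\]
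Call $k$ {\it large\/} if $2^kL_k^2\ge2^{35}V$, and {\it small\/}
otherwise. The bounds above decrease geometrically, and their sum over the
large $k$ is at most $1/2$. Let $\nu$ be $\mu$ conditioned on the event
that $|z_k-\zeta_k|\le2^{k-30}$ for every large $k$. For these $k$,
Lemma~\ref{lem:factor}(ii), \eqref{eq:cond} and \eqref{eq:near} give the
much better estimate
\[
  \Var_\nu(z_k)\le36V/\ell+8\ell .
\]
By Markov's inequality there are points $\zeta_k'\in Q_k$ such that the set
\[
  W=\Big\{\sum_{k\text{ large}}|z_k-\zeta_k'|\le u\Big\},\qquad
  u=4M\Big(\frac{36V}\ell+8\ell\Big)=O(nM^{-7}+M^{11}),
\]
has $\mu(W)\ge1/4$.

Suppose $n>M^{16}$. Counting the points of $W$ gives
\[
  n-2\le\log|W|\le\log|G|+1+(M+1)u+\sum_{k\text{ small}}2^k .
\]
The terms before the last sum are $O(n/M)$. So some small $k$ has
$2^k\ge n/4$, and $V>2^{-35}2^kL_k^2\ge2^{-37}\theta\,n\,\omega(2n)$.

Suppose $n\le M^{16}$. Then $V=O(M^{18})$, every $k$ is large, and
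$u=O(M^{11})$. Put $s=\lceil n^{3/5}\rceil\le M^{10}$. By
\eqref{eq:forest} the $s$-neighborhood of $W$ induces a forest. Root its
trees, and cut every edge whose deeper end has depth congruent to $i$
modulo $4s$. Each resulting piece has at most $100^{4s}$ points, and so has
mass at most $1/16$ once $n\ge n_0$. For $x\in W$, the ball $B(x,s)$ is cut
for at most $2s$ residues $i$. So for some $i$, the points of $W$ whose
ball is not cut have mass at least $1/8$. Define
\[
  f(x)=\min\{s,\,d(x,\Theta\setminus P)\}\,\delta_P/\sqrt2
\]
for $x$ in the piece $P$, and $f=0$ off the forest. This map is
$1$-Lipschitz, and it sends two such points in different pieces to distance
$s$. Thus $V\ge s^2/256\ge c\,n\,\omega(2n)$.
\end{proof}

For (ii) we take a random double cover, as in \cite{BL}, and obtain a
relative expansion property of the kind studied in \cite{AT}.

\begin{proof}[Proof of Proposition~\ref{prop:graphs}\,\textup{(ii)}]
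Fix a small absolute constant $\delta\le1/5$. Call a connected subgraph
$H\subset G$ with $m$ vertices {\it almost closed\/} if
$\sum_{x\in H}(\deg_Gx-\deg_Hx)\le\delta m$. Exploring $H$ from one of its
vertices, we determine it by asking of at most $100m$ edges whether they
belong to $H$, and at most $\delta m$ answers are negative. So for small
$\delta$ there are at most $|G|2^{m/10}$ such subgraphs. Each has at least
$1.4m$ edges, hence cycle rank at least $0.4m$. A graph of average degree
at least $2.8$ and girth greater than $g$ has at least $m_0=1.8^{g/2-1}$
vertices \cite{AHL}, so $m\ge m_0$.

Choose the $Q_0$-labels uniformly and independently. If $\chi$ is a
character of $Q$ which is nontrivial on $Q_0$, then $\tau=\chi\circ\beta$
is a uniformly random choice of signs on the edges. Since
$|Q||G|\sum_{m\ge m_0}2^{-0.3m}<1$, we can fix the labels so that, for
every such $\tau$, every almost closed subgraph has a cycle on which the
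product of $\tau$ is $-1$.

We now use the signed form of Cheeger's argument \cite{Tr}. Given
$h\colon G\to\R$ and $t\ge0$, let $H_t$ be the graph on $\{h^2>t\}$ formed
by the edges with $\tau(xy)h(x)h(y)>0$. No component of $H_t$ is almost
closed, so $\sum_{x\in H_t}(\deg_Gx-\deg_{H_t}x)\ge\delta|H_t|$.
Integrating over $t$ gives
\[
  \delta\sum_xh(x)^2\le
  \sum_{xy}|h(x)-\tau(xy)h(y)|\,\big(|h(x)|+|h(y)|\big).
\]
By the Cauchy--Schwarz inequality,
$\sum_{xy}(h(x)-\tau(xy)h(y))^2\ge\frac{\delta^2}{200}\sum_xh(x)^2$.

Let $x\mapsto\bar x$ be the involution of the cover $G\times Q$ given by
$Q_0$. Expanding in characters of $Q$, we find that
\[
  \sum_{xy}\|h(x)-h(y)\|^2\ge\frac{\delta^2}{200}\sum_x\|h(x)\|^2
\]
for every $h\colon G\times Q\to\h$ with $h(\bar x)=-h(x)$. The case
$h=1_\Theta-1_{\bar\Theta}$ shows that $\bar\Theta=\Theta$. Given a
$1$-Lipschitz $f$, take $h(x)=f(x)-f(\bar x)$ on $\Theta$ and $h=0$
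elsewhere. The left side is at most $200|\Theta|$, so
$\|f(x)-f(\bar x)\|\le200/\delta$ for some $x$. But $d(x,\bar x)>g$,
because $G$ has girth greater than $g$.
\end{proof}

\begin{ex}\label{ex:zero}
There is a finitely generated group with $R(\ga)=0$ and
$\sum1/v_\ga(n)<\infty$. Take $\omega(n)=1+\log n$, and divide each edge of
$G$ and $\Theta$ into $L=\lceil\log M\rceil$ parts, obtaining $G'$ and
$\Theta'$. Apply Theorem~\ref{thm:transfer} to these graphs. A
$1$-Lipschitz map on $\Theta'$ has $\rho_f(Lg)\le CL$, so $R(\ga)=0$. It
now suffices to show that $v_{\Theta'}(n)\ge cn\log n(\log\log n)^2$ for
large $n$, uniformly in $M$. We may assume $n\le2^{M+3}$, so that
$\log\log n\le2L$.

Suppose $n\ge2\log(100L)$. A nearest point map $\Theta'\to\Theta$ takes
$n$-diffuse measures to $(n/2)$-diffuse ones. If $f$ is $1$-Lipschitz on
$\Theta$, the linear extension of $Lf$ is $1$-Lipschitz on $\Theta'$. So
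\eqref{eq:near} gives $v_{\Theta'}(n)\ge L^2(v_\Theta(n/2)/2-1)$, which is
enough.

For smaller $n$, balls of radius $2n$ in $\Theta'$ have $O(n)$ points, and
hence mass at most $1/2$. The map
$x\mapsto n^{-1/2}(n-d(x,\cdot))_+\in l^2(\Theta')$ is $O(1)$-Lipschitz,
and separates points at distance at least $2n$ by at least $cn$. So
$v_{\Theta'}(n)\ge c'n^2$.
\end{ex}

\section{Appendix}

Here we derive Proposition~\ref{prop:sc}. Consider a graph whose oriented
edges are labelled by a finite alphabet and its formal inverses. The
labelling is {\it reduced\/} if non-backtracking paths have freely reduced
labels. A {\it piece\/} is a non-backtracking path whose label is also read
on a second path, not related to the first by a label-preserving
automorphism. A reduced labelling satisfies $Gr'(\lambda)$ if every piece
in a simple cycle of length $p$ has length less than $\lambda p$. The
associated group is generated by the alphabet, with the labels of the
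simple cycles as relations.

\begin{theorem}[{\cite[Section~2]{Os}}]
Let $\lambda\in(0,1/6]$, and let $G_j$ be finite connected graphs of
uniformly bounded degree, girth $g_j\to\infty$ and diameter $O(g_j)$. A
subsequence has a reduced labelling by a finite alphabet in which no
non-backtracking path of length at least $\lambda g_j$ in $G_j$ has the
same label as any other path in the disjoint union.
\end{theorem}

\begin{theorem}[{\cite[Lemmas~2.4 and~2.15]{GS}}]
For a $Gr'(1/6)$-labelled graph, every label-preserving map of a component
to the Cayley graph is an isometric embedding with convex image. Every
closed path in the Cayley graph bounds a diagram whose faces are labelled
by simple cycles of the graph, and in which no two faces meeting along an
edge have lifts to the graph that agree on that edge.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:sc}]
Attach a path of length $g_j$ to each vertex of $G_j$, and make the free
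ends the leaves of a balanced binary tree. The girth is unchanged and the
diameter is $O(g_j)$. Label these graphs by the first theorem, restrict the
labelling to $G_j$, and lift it to $\Theta_j$. Since the cover is regular,
two lifts of one path differ by a deck transformation. So pieces in
$\Theta_j$ have length less than $\lambda g_j$, and $\bigsqcup\Theta_j$
satisfies $Gr'(\lambda)$.

The relators are the images of the label-preserving maps from the
$\Theta_j$ to the Cayley graph. The second theorem gives (i). A geodesic
between two points of $Z\cap Z'$ lies in both relators and is therefore a
piece, which gives (ii). The second theorem also gives the diagram in
(iii), which is a disc because its boundary is simple. Two vertices of a
face of perimeter $p$ are at distance at most $p/2$, so the face has at
most $p/2$ edges on a geodesic side.

Interior arcs are pieces, so it remains to show that a face $\Pi$ has at
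most seven of them. Assume there are at least two faces, and suppress the
vertices of degree $2$. Let $i(\Pi)$ and $e(\Pi)$ count the interior and
exterior arcs of $\Pi$; then $i(\Pi)\ge e(\Pi)$. Euler's formula gives
Strebel's inequality (see \cite[Lemma~2.14]{GS})
\[
  \sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6 .
\]
If $e(\Pi)\ge2$, the term is at most $0$. If $e(\Pi)=0$, or if $e(\Pi)=1$
and the exterior arc lies in one side, then $i(\Pi)>50$ and the term is
negative. Each remaining face has a corner of the triangle inside its
exterior arc. There are at most three such faces, and each contributes at
most $3$. So no term is less than $-3$. Hence $e(\Pi)\ge1$ and
$i(\Pi)\le7$ for every face.
\end{proof}

\end{document}
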